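\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Geodesic Riesz energy on projective spaces]{Geodesic Riesz energy on projective spaces:\\ a short proof and a wider range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilyk, Matzke, and Nathe proved that, for certain ranges of $s$, the uniform measure is the unique minimizer of the geodesic Riesz $s$-energy on spheres and projective spaces. We give a short proof of their theorem. On projective spaces, the positivity of all Jacobi coefficients of the kernel follows from the monotonicity of one explicit quadratic expression. The singularity of the kernel is removed by a single polynomial smoothing.

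The argument yields the larger range $\frac{D-3}{2}\le s<D$, where $D$ is the real dimension of the space. On real projective spaces we show that this range is best possible.
\end{abstract}

\maketitle

\section{Introduction and background}\label{s.intro}

Two lines through the origin, spanned by $x,y\in\mathbb S^d$, meet at the angle $\arccos|x\cdot y|$. We are interested in the probability measures $\mu$ on $\mathbb S^d$ which optimize
\begin{equation}\label{e.angle}
\int_{\mathbb S^d}\int_{\mathbb S^d}\big(\arccos|x\cdot y|\big)^{\lambda}\,d\mu(x)\,d\mu(y).
\end{equation}
The case $\lambda=1$ is the continuous form of a problem of Fejes T\'oth \cite{FejT}. Since the angle is a multiple of the geodesic distance on $\mathbb{RP}^d$, the integral \eqref{e.angle} is a Riesz energy. Bilyk, Matzke, and Nathe \cite{BMN} studied it from this point of view on all compact connected two-point homogeneous spaces. The purpose of this paper is to give a simpler proof of their main theorem.

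After collecting standard facts in \S\ref{s.prelim}, we prove in \S\ref{s.pos} that the Jacobi coefficients of the kernel are positive, and in \S\ref{s.sing} we pass from the coefficients to the energy. This completes the proof. The last section, which is not needed for it, shows that our range of exponents is exact on $\mathbb{RP}^d$.

\subsection{Geodesic Riesz energy and the main results}
Let $\Omega$ be a compact connected two-point homogeneous space. By \cite{Wang}, it is a sphere $\mathbb S^d$ or a projective space $\mathbb{FP}^d$ with $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, where $d\le 2$ if $\mathbb F=\mathbb O$. We write $D$ for its real dimension, $\sigma$ for its uniform probability measure, and $\vartheta$ for its geodesic distance, scaled to have diameter $\pi$. For $s<D$, the geodesic Riesz $s$-energy of a Borel probability measure $\mu$ is
\begin{equation}\label{e.energy}
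\frac1s\int_\Omega\int_\Omega \vartheta(x,y)^{-s}\,d\mu(x)\,d\mu(y),
\end{equation}
with the kernel $-\log\vartheta$ in place of $\frac1s\vartheta^{-s}$ when $s=0$.

\begin{theorem}\label{t.main}
Consider the energy \eqref{e.energy} on the set of Borel probability measures on $\Omega$.
\begin{enumerate}[(i)]
\item Let $\Omega=\mathbb S^d$ or $\Omega=\mathbb{FP}^1$. If $-1<s<D$, then $\sigma$ is the unique minimizer. If $s=-1$, then $\sigma$ is a minimizer, but not the only one.
\item Let $\Omega=\mathbb{FP}^d$ with $d\ge2$. If $\frac{D-3}{2}\le s<D$, then $\sigma$ is the unique minimizer.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BMN} (Theorem 1.3 there). Part (i) is unchanged, and the lower endpoint in part (ii) is smaller for every $d\ge2$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cccc}
 & \mathbb{RP}^d & \mathbb{CP}^d & \mathbb{HP}^d & \mathbb{OP}^2\\ \hline
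\text{endpoint in \cite{BMN}} & d-2 & 2d-3 & 4d-5 & 7\\
\text{endpoint in Theorem \ref{t.main}} & \frac{d-3}{2} & d-\frac32 & 2d-\frac32 & \frac{13}{2}
\end{array}
\]
The authors of \cite{BMN} also ask for the exact value of $s$ at which $\sigma$ stops being a minimizer. In the real case it is the endpoint above.

\begin{theorem}\label{t.sharp}
Let $\Omega=\mathbb{RP}^d$ with $d\ge2$. If $s<\frac{d-3}{2}$, then $\sigma$ does not minimize \eqref{e.energy}.
\end{theorem}

We make no claim of sharpness for the other projective spaces.

\subsection{Earlier work}\label{s.earlier}
The case of the sphere is due to Bilyk and Dai \cite{BilD}, and we keep their idea of using the Taylor series of the kernel in $\cos\vartheta$. Gangolli \cite{Gan} showed that the kernel with $s=-1$ is not conditionally positive definite on $\mathbb{FP}^d$, $d\ge 2$. Positivity of related integrals of Jacobi polynomials, against truncated powers, is studied in \cite{Xu,Lu}.

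The proof in \cite{BMN} has two parts. To find the sign of the $n$th Jacobi coefficient, the singular kernel is differentiated $n$ times. The resulting $3^n$ terms are estimated at both endpoints, to justify $n$ integrations by parts, and are then compared with their reflections. The singularity is handled by three successive approximations: Ces\`aro means, truncation of densities, and averages over pairs of balls, the last controlled by an $A_1$ inequality.

The second part has since been revisited. Bilyk and Grabner \cite{BilG} smooth general singular kernels with the Poisson kernel, and pass to the limit through the continuity of the potential of the measure. Damelin and Nathe \cite{DamN} avoid expansions for subharmonic kernels. For Riesz kernels subharmonicity requires $s\ge D-2$, so their method does not reach the ranges of \cite{BMN} in general.

\subsection{Summary of the differences between the proofs}
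We keep the two-part plan of \cite{BMN} and replace both parts.

On projective spaces we differentiate the kernel once, whatever the value of $n$. What remains is the integral of a spherical function over a ball. It satisfies a second order differential equation, and the single identity \eqref{e.identity} gives the required sign for all $n$ and all four fields. For $\mathbb{RP}^d$ this is the classical identity of Mammana for third order equations \cite{Mam}, see also \cite{Han}, and the sign could also be obtained from Makai's form of the Sturm comparison theorem \cite{Mak}. The other spaces produce a first order term in the equation, which we absorb by completing a square.

For the singularity we smooth once, as in \cite{BilG}, and dominate the smoothed kernel by a multiple of the original one, as in \cite{BMN}. We use the de la Vall\'ee Poussin kernel, which is both a polynomial and a decreasing function of the distance. All expansions are then finite, and one elementary inequality gives both domination and convergence for every measure of finite energy. No summability theorem, Mercer theorem, or potential theory is needed.

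\section{Preliminaries: Jacobi polynomials and the kernel}\label{s.prelim}

We work with the half distance $r(x,y)=\frac12\vartheta(x,y)\in[0,\frac\pi2]$. For a function $f$ on $[0,\frac\pi2]$ we abbreviate $f(r(x,y))$ to $f(x,y)$, and we write
\[
I_f(\mu)=\int_\Omega\int_\Omega f(x,y)\,d\mu(x)\,d\mu(y),\qquad B_\rho(x)=\{z\in\Omega: r(x,z)<\rho\}.
\]
Up to a positive factor and an additive constant, the kernel in \eqref{e.energy} equals
\begin{equation}\label{e.K}
K(r)=1+\int_r^{\pi/2}\tau^{-s-1}\,d\tau .
\end{equation}
It therefore suffices to study $I_K$. The function $K$ is positive and decreasing. It is comparable to $r^{-s}$ if $s>0$, to $\log(\pi/r)$ if $s=0$, and to $1$ if $s<0$.

The remaining facts in this section are standard, see \cite{And,Helg,Sze}. Put $\alpha=\frac D2-1$. Put $\beta=\alpha$ for spheres and $\beta=\frac12\dim_{\mathbb R}\mathbb F-1$ for $\mathbb{FP}^d$. Thus $\alpha=\beta$ in part (i) of Theorem \ref{t.main}. For every $x\in\Omega$, the distribution of $r(x,\cdot)$ under $\sigma$ has the density
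\begin{equation}\label{e.w}
w(r)=c_\Omega\sin^{2a}r\,\cos^{b}r,\qquad\text{where}\quad a=\alpha+\tfrac12=\tfrac{D-1}{2},\quad b=2\beta+1\ge0 .
\end{equation}
In particular $I_K(\sigma)<\infty$ for $s<D$. The spherical functions
\[
\varphi_n(r)=P_n^{(\alpha,\beta)}(\cos 2r)\big/P_n^{(\alpha,\beta)}(1),\qquad n\ge0,
\]
are orthogonal with respect to $w$ and satisfy the Jacobi equation
\begin{equation}\label{e.jacobi}
(w\varphi_n')'=-\lambda_n w\varphi_n,\qquad \lambda_n=4n(n+\alpha+\beta+1).
\end{equation}
We define the Jacobi coefficients of $f\in L^1(w)$ by $\widehat f(n)=\int_0^{\pi/2}f\varphi_n w\,dr$. If $f(r)=p(\cos 2r)$ with a polynomial $p$, then Rodrigues' formula gives
\begin{equation}\label{e.rod}
\widehat f(n)=c_n\int_{-1}^1p^{(n)}(t)(1-t)^{n+\alpha}(1+t)^{n+\beta}\,dt,
\end{equation}
where $c_n>0$ does not depend on $p$.

Let $Y_{n,1},\dots,Y_{n,m_n}$ be a real orthonormal basis in $L^2(\sigma)$ of the $n$th eigenspace of the Laplacian, with $Y_{0,1}=1$. These functions, over all $n$, span a dense subspace of $C(\Omega)$. The addition formula states that $\sum_jY_{n,j}(x)Y_{n,j}(y)=m_n\varphi_n(x,y)$. Hence $\int\varphi_n^2w\,dr=1/m_n$, and every polynomial $f$ in $\cos2r$ has the finite expansion
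\begin{equation}\label{e.expand}
f(x,y)=\sum_n\widehat f(n)\sum_jY_{n,j}(x)Y_{n,j}(y).
\end{equation}
Since polynomials are dense in $L^1(w)$, this implies the Funk--Hecke formula
\begin{equation}\label{e.FH}
\int_\Omega f(x,z)Y_{n,j}(z)\,d\sigma(z)=\widehat f(n)Y_{n,j}(x),\qquad f\in L^1(w).
\end{equation}

\section{Positivity of the Jacobi coefficients}\label{s.pos}

The first step towards Theorem \ref{t.main} is the following statement.

\begin{theorem}\label{t.coef}
Let $s<D$ and $n\ge1$.
\begin{enumerate}[(i)]
\item If $\alpha=\beta$, then $\widehat K(n)>0$ for $s>-1$ and $\widehat K(n)\ge0$ for $s=-1$.
\item If $D\ge2$ and $s\ge\frac{D-3}{2}$, then $\widehat K(n)>0$.
\end{enumerate}
\end{theorem}

\subsection{Spheres and projective lines}

\begin{proof}[Proof of Theorem \ref{t.coef}(i)]
Write $K(r)=f(t)$ with $t=\cos2r$. Then
\[
f'(t)=2^s\big(\tfrac\pi2-\arcsin t\big)^{-s-1}(1-t^2)^{-1/2}.
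\]
Expand the power of $\frac\pi2-\arcsin t$ by the binomial series. Since $\arcsin t$ and $(1-t^2)^{-1/2}$ have nonnegative Taylor coefficients, $f(t)=\sum_{j\ge0}f_jt^j$ on $(-1,1)$ with all $f_j\ge0$. If $s>-1$, the first two terms of the binomial series already make every $f_j$ positive.

As $\alpha=\beta$, the weight in the variable $t$ is even. So $\sum f_j|t|^j=f(|t|)$ is integrable, and $\widehat K(n)$ may be computed term by term. By \eqref{e.rod}, the $n$th coefficient of $t^j$ is nonnegative for all $j$ and positive for $j=n$.
\end{proof}

\subsection{Projective spaces}
Let $D\ge2$, so that $a>0$. Fix $n\ge1$ and let
\[
\Phi(r)=\int_0^r\varphi_n(\tau)w(\tau)\,d\tau
\]
be the integral of $\varphi_n$ over a ball of radius $r$. Then $\Phi(\frac\pi2)=0$ by orthogonality, and $\Phi(r)\sim c_\Omega r^D/D$ as $r\to0$. Since $s<D$, integration by parts leaves no boundary terms and gives
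\begin{equation}\label{e.parts}
\widehat K(n)=\int_0^{\pi/2}r^{-s-1}\Phi(r)\,dr .
\end{equation}
By \eqref{e.jacobi} we have $w\varphi_n'=-\lambda_n\Phi$. Differentiating $\Phi'=w\varphi_n$ therefore yields
\[
\Phi''=(2a\cot r-b\tan r)\,\Phi'-\lambda_n\Phi .
\]
The substitution $\Phi=v\sin^ar$ removes the term $2a\cot r$. With $T=\tan r$, it gives
\begin{equation}\label{e.ode}
v''+bTv'+qv=0,\qquad q=\lambda_n+a(b-1)-a(a+1)\cot^2r .
\end{equation}
Note that $b\ge0$ and that $q'>0$ on $(0,\frac\pi2)$.

\begin{lemma}\label{l.key}
The function $V(r)=\int_0^rv(\tau)\,d\tau$ is positive on $(0,\frac\pi2)$.
\end{lemma}

\begin{proof}
Set
\[
L=2V(v'+bTv)-v^2+(q+bT^2-b)V^2 .
\]
Since $T'=1+T^2$, equation \eqref{e.ode} says that $(v'+bTv)'=(b+bT^2-q)v$. Consequently
\begin{align}
L'&=2bTv^2+4bT^2vV+\big(q'+2bT+2bT^3\big)V^2\notag\\
&=2bT\,(v+TV)^2+(q'+2bT)\,V^2\ \ge\ 0.\label{e.identity}
\end{align}
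As $r\to0$ we have $v\sim c_\Omega r^{a+1}/D$, $v'=O(r^a)$, $V=O(r^{a+2})$, and $q=O(r^{-2})$. Thus $L\to0$, while $V>0$ and $L'>0$ for small $r>0$. It follows that $L>0$ on $(0,\frac\pi2)$. At a zero of $V$ we would have $L=-v^2\le0$, so $V$ has no zero in this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.coef}(ii)]
The hypothesis on $s$ means that $s+1\ge a$. Hence the positive function
\[
g(r)=r^{-s-1}\sin^ar=r^{a-s-1}\Big(\frac{\sin r}{r}\Big)^a
\]
has $g'<0$ on $(0,\frac\pi2)$. Also $gV=O(r^{D-s})\to0$ as $r\to0$. By \eqref{e.parts} and Lemma \ref{l.key},
\[
\widehat K(n)=\int_0^{\pi/2}gv\,dr=g\big(\tfrac\pi2\big)V\big(\tfrac\pi2\big)-\int_0^{\pi/2}g'V\,dr>0.\qedhere
\]
\end{proof}

\section{Energy minimization with the singular kernel}\label{s.sing}

For a Borel probability measure $\mu$, put $E_n(\mu)=\sum_j\big(\int_\Omega Y_{n,j}\,d\mu\big)^2$.

\begin{proposition}\label{p.energy}
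Let $s<D$, and suppose that $\widehat K(n)\ge0$ for all $n\ge1$. Then for every Borel probability measure $\mu$ and every $n\ge1$,
\[
I_K(\mu)\ge I_K(\sigma)+\widehat K(n)E_n(\mu).
\]
\end{proposition}

\begin{proof}
We may assume that $I_K(\mu)<\infty$. Let $h_N(r)$ be the multiple of $\cos^{2N}r$ with $\widehat{h_N}(0)=1$. Since $h_N$ is decreasing, for $0<\rho<\frac\pi2$ we have
\begin{equation}\label{e.h}
h_N(\rho)\le\frac1{\sigma(B_\rho)},\qquad\text{and so}\qquad h_N(\rho)\le\frac{1}{\sigma(B_{\rho/2})}\Big(\frac{\cos\rho}{\cos(\rho/2)}\Big)^{2N}\longrightarrow0
\end{equation}
as $N\to\infty$. Therefore $\widehat{h_N}(n)\to\varphi_n(0)=1$. Moreover, all the coefficients of $h_N$ are nonnegative, by \eqref{e.rod} with $p(t)=(1+t)^N$. Using \eqref{e.expand} and \eqref{e.FH}, we find that
\[
K_N(x,y):=\int_\Omega K(x,z)h_N(z,y)\,d\sigma(z)=\sum_{k=0}^N\widehat K(k)\widehat{h_N}(k)\sum_jY_{k,j}(x)Y_{k,j}(y).
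\]
Since $\widehat K(0)=I_K(\sigma)$, this gives
\[
I_{K_N}(\mu)\ge I_K(\sigma)+\widehat K(n)\widehat{h_N}(n)E_n(\mu).
\]
It remains to show that $\limsup_N I_{K_N}(\mu)\le I_K(\mu)$.

Let $0<\rho<r=r(x,y)$. If $z\notin B_\rho(x)$, then $K(x,z)\le K(\rho)$. If $z\in B_\rho(x)$, then $h_N(z,y)\le h_N(r-\rho)$ by the triangle inequality. Hence
\begin{equation}\label{e.split}
K_N(x,y)\le K(\rho)+h_N(r-\rho)\int_0^\rho Kw\,d\tau .
\end{equation}
Letting $N\to\infty$ and then $\rho\to r$, we get $\limsup_N K_N(x,y)\le K(x,y)$. Taking instead $\rho=r/2$ and using the first bound in \eqref{e.h}, we get
\[
K_N(x,y)\le K(r/2)+\frac{\int_0^{r/2}Kw\,d\tau}{\int_0^{r/2}w\,d\tau}\le CK(r),
\]
with $C\ge1$ depending only on $\Omega$ and $s$. The last step holds because $w(\tau)$ is comparable to $\tau^{D-1}$ on $(0,\frac\pi4]$, while $K(\tau)$ is comparable to $\tau^{-s}$ with $0<s<D$, to $\log(\pi/\tau)$, or to $1$. Both conclusions are trivial for $x=y$, since $K_N\le K(0)$. Fatou's lemma, applied to $CK-K_N\ge0$ and the measure $\mu\times\mu$, finishes the proof.
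\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorem \ref{t.coef} and Proposition \ref{p.energy}, $\sigma$ is a minimizer in every case. If $\mu\ne\sigma$, then $E_n(\mu)>0$ for some $n\ge1$, because the $Y_{n,j}$ span a dense subspace of $C(\Omega)$. So $I_K(\mu)>I_K(\sigma)$ when all the $\widehat K(n)$ are positive, that is, in every case except $s=-1$ in part (i).

In that case $\alpha=\beta$, so the distribution of $\vartheta$ under $\sigma\times\sigma$ is symmetric about $\frac\pi2$, and the energy \eqref{e.energy} of $\sigma$ is $-\frac\pi2$. The measure $\frac12(\delta_x+\delta_y)$ with $\vartheta(x,y)=\pi$ has the same energy.
\end{proof}

\section{Sharpness on real projective spaces}\label{s.sharp}

Below the range of Theorem \ref{t.main}, the corner of the distance function at the cut locus determines the sign of the coefficients of high degree. Zhou \cite{Zhou} uses the same mechanism on flat tori.

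\begin{proof}[Proof of Theorem \ref{t.sharp}]
Here $\beta=-\frac12$, $w=c_\Omega\sin^{2a}r$, and $s+1<a$. The functions $e_n=\sqrt{m_nw}\,\varphi_n$ are orthonormal in $L^2(0,\frac\pi2)$. We use three classical facts \cite[(4.3.3), (4.1.4), Theorem 7.32.2]{Sze}, valid for $\alpha,\beta\ge-\frac12$ and $n\ge1$:
\begin{itemize}
\item $\int_0^{\pi/2}P_n^{(\alpha,\beta)}(\cos2r)^2\,w(r)\,dr$ is comparable to $1/n$;
\item $P_n^{(\alpha,\beta)}(-1)=(-1)^n\binom{n+\beta}{n}$;
\item $\sqrt{w(r)}\,\big|P_n^{(\alpha,\beta)}(\cos 2r)\big|\le Cn^{-1/2}$ on $[0,\frac\pi2]$.
\end{itemize}
They show that the $e_n$ are uniformly bounded and, since $\beta=-\frac12$, that $(-1)^ne_n(\frac\pi2)\ge c>0$.

Let $G=r^{-s-1}w$, which vanishes at $0$. Insert $\lambda_n\Phi=-w\varphi_n'$ into \eqref{e.parts} and integrate by parts:
\[
\lambda_n\sqrt{m_n}\,\widehat K(n)=-\big(\tfrac\pi2\big)^{-s-1}\sqrt{c_\Omega}\;e_n\big(\tfrac\pi2\big)+\int_0^{\pi/2}\frac{G'}{\sqrt w}\,e_n\,dr .
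\]
The function $G'/\sqrt w=O(r^{a-s-2})$ is integrable because $s+1<a$. The coefficients of an integrable function in a uniformly bounded orthonormal system tend to zero, by Bessel's inequality and the density of $L^2$ in $L^1$. Hence $\widehat K(n)<0$ for all large even $n$.

For such an $n$ and small $\varepsilon>0$, the measure $d\mu=(1+\varepsilon Y_{n,1})\,d\sigma$ is a probability measure. By \eqref{e.FH}, $I_K(\mu)=I_K(\sigma)+\varepsilon^2\widehat K(n)<I_K(\sigma)$.
\end{proof}

\begin{remark}
In terms of \eqref{e.angle}, where $\lambda=-s$, the transition for $d\ge2$ occurs exactly at $\lambda_d=\frac{3-d}{2}$. In particular $\lambda_2=\frac12$ and $\lambda_3=0$. The numerical experiments reported in \cite{BMN} pointed to the larger values $\lambda_2\ge0.59$ and $\lambda_3\ge0.125$. The proof above guarantees negative coefficients only in high degree, where a finite computation can miss them.
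\end{remark}

\end{document}
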